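\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fus}{\circledast}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\frac12}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Edge motions and polygons in the 3-sphere]{Edge Motions and the
Symplectic Structure on Polygons in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Treloar's theorem that reduction of the fusion
product of $n$ conjugacy classes in $SU(2)$ puts a symplectic structure
on the moduli space $M_r$ of $n$-gons in $\s^3$ with prescribed
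side-lengths. A deformation of a polygon is recorded by one
infinitesimal isometry for each edge. The same data also determine a
covector, and pairing covectors with vectors gives the symplectic form.
Nondegeneracy is immediate from this description, while skew-symmetry
and closedness are telescoping sums. No theorem on quasi-Poisson or
quasi-Hamiltonian spaces is used.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of
\cite{Tr}, which extends to $\s^3$ the symplectic geometry of Euclidean
and hyperbolic polygons developed in \cite{KM} and \cite{KMT}.

We identify the unit sphere $\s^3\subset\R^4$ with $K=SU(2)$. The group
$G=K\times K$ acts on it by $(k_1,k_2)\cdot y=k_1yk_2^{-1}$, through the
quotient $G/\{\pm1\}=SO(4)$. Its Lie algebra is $\g=\kk\oplus\kk$, where
$\kk=\mathfrak{su}(2)$. We put $(a,a')=-\tr(aa')$ on $\kk$, and on $\g$
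we put
$$
B(\xi,\xi')=(a,a')-(b,b')\qquad\text{for }\xi=(a,b),\ \xi'=(a',b').
$$

Fix $n\geq3$ and $r=(r_1,\dots,r_n)$ with $0<r_i<\pi$. A closed $n$-gon
is a point $x=(x_1,\dots,x_n)$ of $X=(\s^3)^n$, with indices read modulo
$n$. Let $\wt M_r\subset X$ be defined by the equations
$d(x_i,x_{i+1})=r_i$, and let $M_r=\wt M_r/G$. We call $x$
\emph{degenerate} if its vertices lie on one great circle, and we write
$\wt M_r^*$ and $M_r^*$ for the open sets of nondegenerate polygons.
Finally, $C_{r_i}\subset K$ is the conjugacy class formed by the points
at distance $r_i$ from $1$.

The result to be proved is:

\begin{thm}\label{main}
For every $r$, the space $M_r^*$ is a smooth manifold of dimension
$2n-6$ (possibly empty), and reduction of the fusion product
$C_{r_1}\fus\cdots\fus C_{r_n}$ by the diagonal conjugation action of
$K$ gives it a symplectic structure. In particular, this holds for all
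of $M_r$ when there are no degenerate polygons.
\end{thm}

The last sentence is \cite[Theorem 1.1]{Tr}, whose hypothesis on
degenerate polygons is stated in \cite[Theorem 3.7]{Tr}. That hypothesis
cannot be dropped: for $n=6$ and all $r_i=\pi/2$, some points of $M_r$
have neighborhoods which are cones on $\s^2\times\s^3$ \cite{Ki}.

The proof rests on one formula. In an infinitesimal deformation of a
polygon the $i$-th edge moves rigidly, with some velocity $\xi_i\in\g$.
For two deformations $\xi$ and $\eta$, the symplectic form is
\begin{equation}\label{omega}
\sum_{i=1}^n B(\xi_i-\xi_{i-1},\eta_i).
\end{equation}
The relative velocity $\xi_i-\xi_{i-1}$ lies in the stabilizer of $x_i$,
which $B$ identifies with the cotangent space of $\s^3$ at $x_i$. Every
covector on $X$ that vanishes along the $G$-orbit arises in this way,
because a cyclic sequence with sum zero is a sequence of differences.
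This one fact gives both the nondegeneracy of the form and its
Hamiltonian vector fields.

\medskip

The earlier proofs pass through theories which apply to many more groups
and spaces. In \cite{Tr}, the fusion product is shown to be
quasi-Hamiltonian by computing a Schouten bracket and checking the
moment map condition; the theorem is then deduced from the nondegeneracy
criterion and the reduction theorem of \cite{AKS}. One can instead use
the fusion and reduction theorems for 2-forms in \cite{AMM}, followed by
the correspondence between 2-forms and bivectors in \cite[\S10]{AKSM}.
When such spaces are treated as moduli of flat connections,
nondegeneracy comes from Poincar\'e duality with local coefficients
\cite{Go}, \cite{GHJW} or, in the recent account \cite{Me}, from a
cross-section theorem in Dirac geometry. The proof below needs none of
these steps. It uses the regular value theorem, standard facts on
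actions of compact groups, and the Maurer--Cartan equation.

Several of its ingredients are borrowed. The closest work is \v Severa's
\cite{Se}, on surfaces whose boundary arcs are labelled by Lagrangian
subalgebras. Formula \eqref{local} below is a variant of his holonomy
formula for a disc. He requires adjacent subalgebras to be transverse,
which the stabilizers of adjacent vertices are not, and he obtains
nondegeneracy from Poincar\'e--Verdier duality. The computation showing
that our form is closed is the Polyakov--Wiegmann identity \cite{PW}.
Treating forces as elements of $\wedge^2\R^4\simeq\g$ and pairing them
with velocities is classical in the statics of frameworks; see
\cite{Iz}. The smoothness criterion of Lemma \ref{smooth} is well known
(compare \cite{KM}, \cite{Tr}), and Lemma \ref{field} is a version of a
formula in \cite[\S2.4]{Tr}. We include proofs of all that we use. Our
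contribution is the use of edge motions to parametrize vectors and
covectors at once (Lemma \ref{key}), which takes the place of the
general theory.

\medskip

\noindent The sections are arranged as follows.

In section 2, we describe the cotangent spaces of $\s^3$ and recall the
definitions of the fusion product and its reduction.

In section 3, we show that \eqref{omega} is a symplectic form on
$M_r^*$.

In section 4, we show that its Poisson bracket is the reduced bracket,
which completes the proof of Theorem \ref{main}.

In section 5, as an illustration, we recover the bending flows.

\section{The Manin pair and the fusion product}

\subsection{Stabilizers and cotangent spaces}

We regard $G$ and $\g$ as subsets of the algebra of pairs of $2\times2$
matrices. On this algebra let $\tau(a,b)=\tr b-\tr a$. Then $\tau$ is a
trace, and $B(\xi,\eta)=\tau(\xi\eta)$. An element $\xi=(a,b)$ of $\g$
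moves $y\in\s^3$ with velocity $\xi\cdot y=ay-yb$, so the stabilizer of
$y$ is
$$
\g_y=\{(a,y^{-1}ay):a\in\kk\}.
$$

\begin{lem}\label{stab}
The trace $\tau$ vanishes on every product of elements of $\g_y$. The
formula $\pair{p}{\xi\cdot y}=B(p,\xi)$, for $p\in\g_y$ and $\xi\in\g$,
identifies $\g_y$ with $T_y^*\s^3$.
\end{lem}

\begin{proof}
The two components of such a product are conjugate matrices, so they
have equal traces. In particular the nondegenerate form $B$ vanishes on
$\g_y$. Since $\dim\g_y=\half\dim\g$, it induces a perfect pairing
between $\g_y$ and $\g/\g_y=T_y\s^3$.
\end{proof}

Thus $(\g,\g_y)$ is a Manin pair. From now on we write
$T_x^*X=\bigoplus_i\g_{x_i}$.

\subsection{Fusion product of conjugacy classes}

Let $\{e_k\}$ be an orthonormal basis of $\kk$, and let $e_k^\lambda$
and $e_k^\rho$ be the corresponding left- and right-invariant vector
fields on $K$. As in \cite[\S2.3]{Tr}, the fusion product is the
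submanifold $C_r^n=C_{r_1}\times\cdots\times C_{r_n}$ of $K^n$, with the
diagonal conjugation action, the map $\mu:C_r^n\to K$ given by
$\mu(g)=g_1\cdots g_n$, and the restriction of the bivector
$$
w=\half\sum_i\sum_k(e_k^\lambda\wedge e_k^\rho)_i
+\half\sum_{i<j}\sum_k(e_k^\lambda-e_k^\rho)_i\wedge
(e_k^\lambda-e_k^\rho)_j .
$$
The outer subscripts name the factor of $K^n$. Multiplying the inner
product on $\kk$ by a constant multiplies \eqref{omega} by that constant
and divides $w$ by it, so our normalization loses nothing.

For $\psi\in C^\infty(K^n)$ define $D_i\psi,D_i'\psi:K^n\to\kk$ by
$$
(D_i\psi,c)=\frac{d}{dt}\Big|_{0}\psi(\dots,e^{tc}g_i,\dots),\qquad
(D_i'\psi,c)=\frac{d}{dt}\Big|_{0}\psi(\dots,g_ie^{tc},\dots),
$$
and define a vector field $X_\psi$ by $d\phi(X_\psi)=w(d\phi,d\psi)$.

\begin{lem}\label{field}
The $i$-th component of $X_\psi$ is $g_i\Psi_i-\Psi_ig_i$, for functions
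$\Psi_i:K^n\to\kk$ which satisfy
$$
\Psi_i-\Psi_{i-1}=D_i\psi-D_{i-1}'\psi,\qquad 2\leq i\leq n.
$$
In particular, $w$ is tangent to $C_r^n$.
\end{lem}

\begin{proof}
Put $\Delta_i=D_i'-D_i$. Since $D_i=\Ad_{g_i}D_i'$, we have
$(D_i\phi,D_i\psi)=(D_i'\phi,D_i'\psi)$, and therefore
$$
(D_i'\phi,D_i\psi)-(D_i\phi,D_i'\psi)=(\Delta_i\phi,D_i\psi+D_i'\psi).
$$
The definition of $w$ now reads
$w(d\phi,d\psi)=\sum_i(\Delta_i\phi,\Psi_i)$, where
$$
2\Psi_i=D_i\psi+D_i'\psi+\sum_{j>i}\Delta_j\psi-\sum_{j<i}\Delta_j\psi .
$$
This is the stated formula for $X_\psi$. Subtracting the expressions for
$\Psi_i$ and $\Psi_{i-1}$ gives the stated difference.
\end{proof}

\subsection{Reduction}\label{reduction}

Define $q:X\to K^n$ by $q(x)_i=x_i^{-1}x_{i+1}$. Then
\begin{equation}\label{equiv}
q\big((k_1,k_2)\cdot x\big)_i=k_2\,q(x)_i\,k_2^{-1}.
\end{equation}
The map $x\mapsto(x_1,q(x))$ is a diffeomorphism from $X$ onto
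$K\times\{g\in K^n:g_1\cdots g_n=1\}$, and it carries $\wt M_r$ onto
$K\times\mu^{-1}(1)$. So $q$ identifies $M_r$ with $\mu^{-1}(1)/K$, and
each $\psi\in C^\infty(C_r^n)^K$ induces a function $\bar\psi$ on $M_r$.

Reduction of the fusion product is the rule which assigns to $\bar\phi$
and $\bar\psi$ the bracket
\begin{equation}\label{red}
\{\bar\phi,\bar\psi\}([x])=w(d\phi,d\psi)(q(x)).
\end{equation}
Theorem \ref{main} asserts that on $M_r^*$ this rule is well defined and
is the Poisson bracket of a symplectic form. We construct the form first
and then verify \eqref{red}.

\section{The symplectic form on $M_r(\s^3)$}

\begin{lem}\label{smooth}
The equations $d(x_i,x_{i+1})=r_i$ have independent differentials along
$\wt M_r^*$, and $SO(4)$ acts freely on $\wt M_r^*$. Hence $M_r^*$ is a
manifold of dimension $3n-n-6=2n-6$.
\end{lem}

\begin{proof}
The function $s_i=\cos d(x_i,x_{i+1})$ is the scalar product of $x_i$
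and $x_{i+1}$ in $\R^4$. Suppose $\sum_i t_i\,ds_i=0$ at
$x\in\wt M_r^*$. Then $t_{i-1}x_{i-1}+t_ix_{i+1}$ is a multiple of $x_i$
for each $i$, so $t_i\,x_i\wedge x_{i+1}\in\wedge^2\R^4$ is independent
of $i$. If it were nonzero, its plane would contain every vertex. So it
is zero, and $t_i=0$ because $0<r_i<\pi$. Finally, the vertices span a
subspace of dimension at least 3, and only the identity of $SO(4)$ fixes
such a subspace pointwise.
\end{proof}

Fix $x\in\wt M_r^*$. An \emph{edge motion} of $x$ is a choice of an
infinitesimal isometry for each edge, such that adjacent edges give the
same velocity to their common vertex. The edge motions form the space
$$
E_x=\{\xi\in\g^n:\xi_i\cdot x_i=\xi_{i-1}\cdot x_i\text{ for all }i\}.
$$
Each $\xi\in E_x$ determines a vector $v\xi\in T_xX$ and a covector
$\delta\xi\in T_x^*X$ by
$$
(v\xi)_i=\xi_i\cdot x_i=\xi_{i-1}\cdot x_i,\qquad
(\delta\xi)_i=\xi_i-\xi_{i-1}\in\g_{x_i}.
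$$
The sum \eqref{omega} is $\pair{\delta\xi}{v\eta}$.

\begin{lem}\label{key}
The maps $v$ and $\delta$ have the following properties.
\begin{itemize}
\item[(i)] The image of $v$ is $T_x\wt M_r^*$.
\item[(ii)] The image of $\delta$ is the annihilator of
$\g\cdot x=T_x(G\cdot x)$.
\item[(iii)] $\pair{\delta\xi}{v\eta}=-\pair{\delta\eta}{v\xi}$ for all
$\xi,\eta\in E_x$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The pairs of points at distance $r_i$ form a regular level set
$O_i\subset\s^3\times\s^3$, which is a single $G$-orbit. By Lemma
\ref{smooth}, $u\in T_xX$ is tangent to $\wt M_r^*$ if and only if each
$(u_i,u_{i+1})$ is tangent to $O_i$, that is, equals
$(\xi_i\cdot x_i,\xi_i\cdot x_{i+1})$ for some $\xi_i\in\g$.

(ii) For $p\in T_x^*X$ and $\zeta\in\g$ we have
$\pair{p}{\zeta\cdot x}=B(\sum_ip_i,\zeta)$. So the annihilator consists
of the $p$ with $\sum_ip_i=0$. Every $\delta\xi$ has sum zero, and every
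$p$ with sum zero is $\delta\xi$ for $\xi_i=p_1+\cdots+p_i$.

(iii) Using $(v\eta)_i=\eta_i\cdot x_i$ and
$(v\xi)_i=\xi_{i-1}\cdot x_i$, we get
\begin{align*}
\pair{\delta\xi}{v\eta}+\pair{\delta\eta}{v\xi}
&=\sum_i\big(B(\xi_i-\xi_{i-1},\eta_i)
+B(\xi_{i-1},\eta_i-\eta_{i-1})\big)\\
&=\sum_i\big(B(\xi_i,\eta_i)-B(\xi_{i-1},\eta_{i-1})\big)=0.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{symp}
The formula $\wt\omega(v\xi,v\eta)=\pair{\delta\xi}{v\eta}$ defines a
2-form on $\wt M_r^*$, which descends to a symplectic form $\omega$ on
$M_r^*$.
\end{thm}

\begin{proof}
By Lemma \ref{key}(iii), $\pair{\delta\xi}{v\eta}$ is skew and depends
only on $v\xi$ and $v\eta$. By (i), it defines a form on
$T_x\wt M_r^*$. A vector lies in the kernel of this form exactly when
every $\delta\xi$ annihilates it, so by (ii) the kernel is $\g\cdot x$.
The form is $G$-invariant because $B$ is. It therefore descends to a
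nondegenerate form on $M_r^*$, and it remains to see that $\wt\omega$ is
smooth and closed.

Near a point $x^0\in\wt M_r^*$, local sections of the orbit maps
$G\to O_i$ give smooth $G$-valued functions $h_i$ with
$(x_i,x_{i+1})=h_i(x)\cdot(x_i^0,x_{i+1}^0)$. Put
$\theta_i=dh_i\,h_i^{-1}$. For each tangent vector $u$, the sequence
$\xi_i=\theta_i(u)$ is an edge motion with $v\xi=u$. Skew-symmetrizing
\eqref{omega}, and writing wedge products of matrix-valued forms by
juxtaposition, we obtain the smooth expression
\begin{equation}\label{local}
\wt\omega=\half\sum_i\tau(\theta_i\theta_{i-1}).
\end{equation}
The form $\theta_i-\theta_{i-1}$ takes values in $\g_{x_i}$. By Lemma
\ref{stab}, the cyclic property of $\tau$, and $d\theta_i=\theta_i^2$,
\begin{align*}
0=\tau\big((\theta_i-\theta_{i-1})^3\big)
&=\tau(\theta_i^3)-\tau(\theta_{i-1}^3)
-3\tau(\theta_i^2\theta_{i-1}-\theta_i\theta_{i-1}^2)\\
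&=\tau(\theta_i^3)-\tau(\theta_{i-1}^3)-3\,d\tau(\theta_i\theta_{i-1}).
\end{align*}
Summing over $i$ gives $d\wt\omega=0$.
\end{proof}

\section{Connection with the reduced bracket}

For a function $f$ on $M_r^*$, the Hamiltonian vector field $H_f$ is
given by $\omega(H_f,\cdot)=df$, and the Poisson bracket of $\omega$ is
$\{f_1,f_2\}=df_1(H_{f_2})$. The definition of $\omega$ tells us how to
find $H_f$.

\begin{lem}\label{ham}
Let $f$ be a smooth $G$-invariant function on an invariant neighborhood
in $X$ of $x\in\wt M_r^*$. Then $df_x=\delta\xi$ for some $\xi\in E_x$.
For any such $\xi$, the vector $v\xi$ projects to the Hamiltonian vector
at $[x]$ of the function induced by $f$.
\end{lem}

\begin{proof}
Such a $\xi$ exists by Lemma \ref{key}(ii), and
$\wt\omega(v\xi,u)=\pair{\delta\xi}{u}=df_x(u)$ for all
$u\in T_x\wt M_r^*$.
\end{proof}

\begin{thm}\label{agree}
The Poisson bracket of $\omega$ satisfies \eqref{red} for all
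$\phi,\psi\in C^\infty(C_r^n)^K$ and all $x\in\wt M_r^*$.
\end{thm}

\begin{proof}
Extend $\psi$ smoothly to $K^n$ and average, so that the extension is
$K$-invariant. Put $g=q(x)$, and let $\Psi_i\in\kk$ be the values at $g$
of the functions in Lemma \ref{field}. By \eqref{equiv}, $\psi\circ q$
is $G$-invariant, so $d(\psi\circ q)_x=\delta\xi$ for an edge motion
$\xi_i=(a_i,b_i)$. Adding one element of $\g$ to all the $\xi_i$, we may
assume $b_1=-\Psi_1$.

For $2\leq i\leq n$ and $c\in\kk$, move the vertex $x_i$ alone along the
curve $x_ie^{-tc}$, whose initial velocity is $(0,c)\cdot x_i$. This
replaces $g_{i-1}$ by $g_{i-1}e^{-tc}$ and $g_i$ by $e^{tc}g_i$.
Evaluating $\delta\xi=d(\psi\circ q)_x$ on this velocity gives
$$
-(b_i-b_{i-1},c)=(D_i\psi-D_{i-1}'\psi,c)=(\Psi_i-\Psi_{i-1},c).
$$
Hence $b_i=-\Psi_i$ for all $i$.

Under $v\xi$, both ends of the $i$-th edge move by $\xi_i$. Since
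$q(x)_i$ depends only on these two ends, \eqref{equiv} gives
$$
dq(v\xi)_i=b_ig_i-g_ib_i=g_i\Psi_i-\Psi_ig_i .
$$
Thus $dq(v\xi)=X_\psi(g)$, and by Lemma \ref{ham},
\[
w(d\phi,d\psi)(g)=d\phi\big(dq(v\xi)\big)
=d\bar\phi(H_{\bar\psi})([x])=\{\bar\phi,\bar\psi\}([x]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{smooth} and Theorem \ref{symp}, $(M_r^*,\omega)$ is a
symplectic manifold of dimension $2n-6$. Every compactly supported
smooth function on $M_r^*$ is the restriction of some $\bar\psi$: pull
it back to the submanifold $q(\wt M_r^*)$ of $C_r^n$, extend, and
average over $K$. So the rule \eqref{red} prescribes the bracket of any
two germs. By Theorem \ref{agree}, the result is independent of the
extensions and is the Poisson bracket of $\omega$.
\end{proof}

\section{Bending flows}

Lemma \ref{ham} also yields the bending flows of \cite[\S4]{Tr}. For
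$i<j$ let $\ell_{ij}=d(x_i,x_j)$ be the length of a diagonal. We work
where $0<\ell_{ij}<\pi$.

\begin{prop}
The Hamiltonian flow of $\ell_{ij}$ turns the chain $x_i,\dots,x_j$
about the diagonal with angular speed 1 and fixes the other vertices.
The lengths of two noncrossing diagonals Poisson commute.
\end{prop}

\begin{proof}
The covector $d\ell_{ij}$ has nonzero components only at $x_i$ and
$x_j$. By invariance they sum to zero, so they are $p$ and $-p$ with
$p\in\g_{x_i}\cap\g_{x_j}$. Thus $p$ is an infinitesimal rotation about
the diagonal, and $d\ell_{ij}=\delta\xi$, where $\xi_k=p$ for
$i\leq k<j$ and $\xi_k=0$ otherwise. The element $p$ depends only on
$x_i$ and $x_j$, which do not move, so the flow applies $\exp(tp)$ to
the chain.

To find the speed, take $x_i=1$, so that $p=(a,a)$ and
$\pair{p}{c}=(a,c)$ for $c\in\kk=T_1\s^3$. Our inner product is twice
the Euclidean one and $p$ is a unit covector, so $a$ has Euclidean
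length $\half$. Conjugation by $e^{ta}$ is then a rotation through the
angle $t$. Finally, a noncrossing diagonal has both ends in one of the
two rigid pieces, so its length is constant along the flow.
\end{proof}

\end{document}
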